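\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diff}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{Cap}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Exact criteria for bubbles in discrete time models}
\author{Claude}
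\date{Autonomous unpublished manuscript}

\begin{abstract}
Herdegen and Kreher call a discrete-time martingale a bubble if it loses mass at one of its drawdowns. For Markov martingales they gave sufficient conditions, and an exact integral test for a class of complete markets. We show that finiteness of a capacity built from one-period option prices is sufficient for a bubble, and that it is also necessary for monotone kernels, with no assumption on completeness or tails. We extend the integral test to incomplete markets, and prove that no integral test can cover all monotone kernels. We then determine the smallest bubble among the discretisations of an arbitrary nonnegative c\`adl\`ag local martingale. Finally, we show that the Markov discretisation of a driftless diffusion with time step $\alpha$ is a bubble if and only if its Dirichlet eigenvalues satisfy $\sum_k e^{-\alpha\lambda_k}/\lambda_k<\infty$. At $\alpha=0$, this is the criterion for a strict local martingale.
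\end{abstract}

\subjclass[2020]{60G42, 60J05, 60J45, 60J60, 91G99}
\keywords{Bubble, Markov martingale, capacity, integral test, strict local martingale}
\maketitle

In continuous time, an asset price bubble is commonly modelled by a strict local martingale. For one-dimensional diffusions the coefficients decide whether there is one: a positive solution of $\diff X_t=\sigma(X_t)\dd W_t$ is a strict local martingale exactly when $\int^\infty x\sigma^{-2}(x)\dd x<\infty$, cf.\ Delbaen and Shirakawa \cite{DSh} and Kotani \cite{Kotani}. In discrete time, nonnegative integrable local martingales are martingales, so another definition is needed. Herdegen and Kreher \cite{HK} proposed to call a martingale $S$ a bubble if it loses mass at its $j$-th downward move for some $j$. Their work leads to two questions.
\begin{itemize}
\item[(I)] Which Markov kernels produce bubbles?
\item[(II)] Which continuous-time local martingales become bubbles when they are discretised?
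\end{itemize}

Concerning (I), \cite{HK} reformulates the problem as a Volterra equation, gives sufficient conditions (Theorem 2.5 and Corollary 3.14), and gives an exact test for two-point kernels with monotone recovery and nondegenerate probabilities (Theorem 2.9).\footnote{Numbers of results in \cite{HK} refer to the arXiv version.} Concerning (II), it treats continuous positive local martingales and two sampling schemes. Under either scheme, strict local martingales become bubbles. A converse is proved for the non-Markovian scheme and processes tending to zero (Theorem 4.4). We are not aware of later improvements of these results.

Our approach to (I) is to weigh the upside of one period against its downside. Let
\[
\kappa(x,y)=\frac{\E_x[S_1\1_{\{S_1>y\}}]}{\E_x[S_1\1_{\{S_1<x\}}]},\qquad y\ge x,
\]
be the price of an asset-or-nothing call, in units of the at-the-money asset-or-nothing put. Let $\capa(x)$ be the capacity of $[x,\infty)$ for this kernel, and $\tau_1$ the first drawdown. Under the nondegeneracy assumption of \cite{HK}, our main result, Theorem \ref{thm:cap}, states that
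\[
\frac{\capa(x)}{4C+\capa(x)}\le \frac{\E_x[S_{\tau_1}]}{x}\le\capa(x).
\]
The upper bound needs no further hypothesis. The lower bound holds if $\kappa$ is nondecreasing in $x$ up to a factor $C$. In that case, an unbounded $S$ is a bubble if and only if some half-line has finite capacity.

Several of our tools have a long history. The change of measure with density $S$ is used as in Delbaen and Schachermayer \cite{DS}; see Goodman \cite{Goodman} for a recent application to continuous-time chains. It turns (I) into a problem about perpetual sums. Kolb and Savov \cite{KS} and Baguley, D\"oring and Kyprianou \cite{BDK} treat perpetual integrals by means of the potential measure, and Menshikov and Petritis \cite{MP} give Lyapunov criteria for the related explosion problem. Estimating a probability by a capacity, with an entrance law as test measure, is an idea we take from Lyons \cite{Lyons} and Benjamini, Pemantle and Peres \cite{BPP}. The kernel in \cite{BPP} involves the Green function, whereas $\kappa$ involves only one step of the chain.

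Section \ref{sec:def} recalls the definition of a bubble and attaches a size to it.

Section \ref{sec:Markov} contains the capacity criterion. It also contains an explicit integral test, which includes the three results of \cite{HK} on (I) quoted above and settles the Gaussian example of that paper.

In Section \ref{sec:limits}, we ask whether an integral test could be exact for all kernels, as it is for diffusions. The answer is negative, even for monotone three-point kernels. We also show that without monotonicity, finite capacity is no longer necessary. For kernels with no regularity at all, our conditions therefore remain one-sided.

Section \ref{sec:cont} concerns (II). For the non-Markovian scheme, we characterise the nonnegative c\`adl\`ag local martingales all of whose discretisations are bubbles. For the Markov scheme, we give a spectral criterion that is valid for every speed measure. It shows that the converse fails for this scheme. Here we rely on the spectral description of hitting times due to Kent \cite{Kent80,Kent82}. A related question, about the depth of the drawdowns of a transient diffusion, was studied by Pinsky \cite{Pinsky}.

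\section{Definition and size of bubbles}\label{sec:def}

Let $S=(S_n)_{n\in\N_0}$ be a nonnegative martingale with almost sure limit $S_\infty$. Set $\tau_0:=0$ and
\[
\tau_j:=\inf\{n>\tau_{j-1}:S_n<S_{n-1}\},\qquad
\tilde\tau_k:=\inf\{n>k:S_n<S_{n-1}\}.
\]
These are the $j$-th \emph{drawdown} and the first drawdown after time $k$.

\begin{definition}
The \emph{bubble size} of $S$ is $B(S):=\E[S_0]-\inf_j\E[S_{\tau_j}]$. Following \cite{HK}, we call $S$ a \emph{bubble} if $B(S)>0$.
\end{definition}

We use throughout that $\E[S_\sigma]$ is nonincreasing in the stopping time $\sigma\le\infty$. The next lemma is a quantitative form of \cite[Theorem 1.4]{HK}.

\begin{lemma}\label{lem:size}
We have $B(S)=\E[S_0]-\lim_{k\to\infty}\E[S_{\tilde\tau_k}]$.
\end{lemma}

\begin{proof}
For a Borel set $A\subset[0,\infty)^{\N_0}$ depending only on the coordinates $0,\dots,n$, put $\mathbb D[A]:=\E[(S_n-S_\infty)\1_{\{S\in A\}}]$. This is nonnegative because $S_n\ge\E[S_\infty\,|\,\cF_n]$, and it is consistent in $n$ because $S$ is a martingale. By Kolmogorov's theorem, $\mathbb D$ extends to a finite measure. If $\sigma$ is one of the $\tau_j$ or $\tilde\tau_k$, then
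\[
\mathbb D[\sigma=\infty]=\lim_{n\to\infty}\big(\E[S_0]-\E[S_\sigma\1_{\{\sigma\le n\}}]-\E[S_\infty\1_{\{\sigma>n\}}]\big)=\E[S_0]-\E[S_\sigma].
\]
Both $\{\tau_j=\infty\}$ and $\{\tilde\tau_k=\infty\}$ increase to the set of paths with finitely many drawdowns.
\end{proof}

\section{Characterisation of bubbles for Markov chains}\label{sec:Markov}

In this section, $S$ is a positive Markov martingale with kernel $K$, started from $x$ under $\P_x$. We call $S$ \emph{unbounded} under $\P_x$ if $\P_x[\sup_nS_n>r]>0$ for all $r$. Bubbles are unbounded, since bounded martingales lose no mass. Write $\tau:=\tau_1$ and
\[
a(x):=\P_x[S_1<x],\qquad b(x):=\E_x\Big[\frac{S_1}{x}\1_{\{S_1<x\}}\Big],\qquad v(x):=\frac{\E_x[S_\tau]}{x}.
\]
In the terminology of \cite{HK}, $b$ is the relative recovery and $x(1-v(x))$ the default function. The following is \cite[Assumption 2.2]{HK}. It is in force throughout this section.

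\begin{assumption}\label{ass:a}
For some $x_a>1$, the function $a$ is bounded away from zero on compact subsets of $[x_a,\infty)$.
\end{assumption}

We are free to enlarge $x_a$. Since $S$ is positive, $b>0$ on $[x_a,\infty)$. Let $\Q_x$ be the law of the chain with kernel $\hat K(x,\diff y):=\frac yxK(x,\diff y)$, so that $x\Q_x[A]=\E_x[S_n\1_A]$ for $A\in\sigma(S_0,\dots,S_n)$. For $x,y\ge x_a$ and a finite measure $\mu$ on $[x_a,\infty)$, set
\[
\kappa(x,y):=\frac{\hat K(x,(y,\infty))}{b(x)}\1_{\{x\le y\}},\qquad
U\mu(x):=\int\kappa(x,y)\,\mu(\diff y),\qquad \cE(\mu):=\int U\mu\dd\mu .
\]

\begin{definition}
For $x\ge x_a$, the \emph{capacity} of $[x,\infty)$ is
\[
\capa(x):=\sup\{1/\cE(\mu):\mu\text{ a probability measure on }[x,\infty)\}\in[0,\infty].
\]
The kernel $K$ is called \emph{monotone} with constant $C\ge1$ if
\begin{equation}\label{eq:mono}
\kappa(x,y)\le C\kappa(x',y)\quad\text{whenever }x_a\le x\le x'\le y.
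\end{equation}
\end{definition}

For instance, \eqref{eq:mono} holds with $C=1$ if $\hat K$ is stochastically monotone and $b$ is nonincreasing. The condition puts no bound on the size of the upward moves, from above or from below.

All results of this section come from the following inequality.

\begin{lemma}\label{lem:key}
For $x\ge x_a$, the measure $\mu_x:=\Q_x[\tau<\infty,\ S_{\tau-1}\in\cdot\,]$ on $[x,\infty)$ has mass $v(x)>0$. For every measure $\rho$ on $[x,\infty)$ of finite mass $|\rho|$,
\begin{equation}\label{eq:key}
(1-v(x))\,|\rho|\le\int U\rho\dd\mu_x\le|\rho|.
\end{equation}
\end{lemma}

\begin{proof}
For $R>x$, the Markov property gives
\[
\frac xR\,\Q_x[\tau>n,S_n\le R]\le\P_x[\tau>n,S_n\le R]\le\Big(1-\inf_{[x_a,R]}a\Big)^n\longrightarrow0 .
\]
So under both measures, $S_n\to\infty$ a.s.\ on $\{\tau=\infty\}$. Under $\P_x$, this forces $\tau<\infty$ a.s. Hence
\[
v(x)=\sum_{n\ge1}\frac1x\E_x[S_n\1_{\{\tau=n\}}]=\Q_x[\tau<\infty]\ge b(x)>0 .
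\]
Under $\hat K$, the probability of a downward move from $z$ is $b(z)$. Thus $\mu_x(\diff z)=b(z)\sum_{n\ge0}\Q_x[\tau>n,S_n\in\diff z]$, and for $y\ge x$,
\[
\int\kappa(z,y)\,\mu_x(\diff z)=\sum_{n\ge0}\Q_x[\tau>n,\ S_n\le y<S_{n+1}].
\]
The events on the right are disjoint, and their union contains $\{\tau=\infty\}$ up to a null set. So the sum lies in $[1-v(x),1]$. Integrating against $\rho(\diff y)$ gives \eqref{eq:key}.
\end{proof}

The passage from $v$ to bubbles is essentially \cite[Propositions 3.2 and 3.3]{HK}. We include the short argument.

\begin{lemma}\label{lem:v}
If $v<1$ on some half-line $[x',\infty)$, then $S$ is a bubble under each $\P_x$ under which it is unbounded. If $v=1$ on some half-line $[x',\infty)$, then $S$ is not a bubble under any $\P_x$.
\end{lemma}

\begin{proof}
In the first case, choose $k$ with $\P_x[S_k\ge x']>0$. Then $\E_x[S_{\tilde\tau_k}]=\E_x[S_kv(S_k)]<x$.

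In the second case, fix $k$. Let $\sigma:=\inf\{n\ge k:S_n\ge x'\}$, and let $\sigma'\ge\tilde\tau_k$ be the first drawdown after $\sigma$. The stopped process $S^\sigma$ is dominated by $\max(S_0,\dots,S_k,x',S_\sigma)\in L^1$. Together with the strong Markov property, this gives $\E_x[S_{\tilde\tau_k}]\ge\E_x[S_{\sigma'}]=\E_x[S_\sigma]=x$. Both claims now follow from Lemma \ref{lem:size}.
\end{proof}

\begin{theorem}\label{thm:cap}
Suppose Assumption \ref{ass:a} holds.
\begin{enumerate}
\item We have $v\le\capa$ on $[x_a,\infty)$. Either $\capa\equiv\infty$, or $\capa(x)\to0$ as $x\to\infty$. In the latter case, $S$ is a bubble under each $\P_x$ under which it is unbounded.
\item If $K$ is monotone with constant $C$, then, with $\infty/\infty:=1$,
\[
\frac{\capa(x)}{4C+\capa(x)}\le v(x)\le\capa(x),\qquad x\ge x_a .
\]
Moreover, for any $x>0$, $S$ is a bubble under $\P_x$ if and only if it is unbounded under $\P_x$ and $\capa(x')<\infty$ for some $x'\ge x_a$.
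\end{enumerate}
\end{theorem}

\begin{proof}
(a) Taking $\rho=\mu_x$ in \eqref{eq:key} gives $\cE(\mu_x/v(x))\le1/v(x)$. Hence $v(x)\le\capa(x)$.

The function $\capa$ is nonincreasing. If it does not tend to zero, there is $A<\infty$ such that every half-line carries a probability measure of energy less than $A$. By conditioning on $\{z:z\le R,\ b(z)\ge1/R\}$ for large $R$, we may take this measure to be carried by a bounded set on which $1/b$ is bounded.

Fix $x_1\ge x_a$. Choose inductively such a measure $\nu_j$ on $[x_j,\infty)$, and then a point $x_{j+1}$ to the right of its support with
\[
\sum_{i\le j}\int\kappa(z,x_{j+1})\,\nu_i(\diff z)\le1 .
\]
This is possible by dominated convergence, because $\kappa(z,y)\le1/b(z)$ and $\kappa(z,\cdot)$ decreases to zero on $[z,\infty)$. It follows that $\cE(\nu_1+\dots+\nu_n)\le n(A+1)$. So $\capa(x_1)\ge n/(A+1)$ for all $n$, which proves the dichotomy. The last claim follows from Lemma \ref{lem:v}.

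(b) We use the classical device of restricting a measure to the set where its potential is small. Let $\mu$ be a probability measure on $[x,\infty)$ with $\cE(\mu)<A<\infty$. Put $D:=\{z\ge x:U\mu(z)\le2A\}$ and $\rho:=\mu(\,\cdot\cap D)$. By Markov's inequality, $|\rho|\ge1/2$.

We claim that $U\rho(z)\le2CA$ for \emph{every} $z\ge x$. If $D\cap[z,\infty)$ is empty, then $U\rho(z)=0$. Otherwise, choose a nonincreasing sequence $(z_n)$ in $D\cap[z,\infty)$ such that the intervals $[z_n,\infty)$ cover this set. By \eqref{eq:mono},
\[
\int_{[z_n,\infty)}\kappa(z,y)\,\rho(\diff y)\le C\,U\mu(z_n)\le2CA,
\]
and monotone convergence proves the claim.

Now \eqref{eq:key} yields $(1-v(x))/2\le2CA\,v(x)$, that is, $v(x)\ge1/(1+4CA)$. Letting $A\downarrow1/\capa(x)$ gives the lower bound. In particular, $\capa\equiv\infty$ implies $v=1$ on $[x_a,\infty)$. The equivalence follows from this, (a) and Lemma \ref{lem:v}.
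\end{proof}

Explicit choices of $\rho$ in \eqref{eq:key} lead to an integral test. For $x\ge x_a$, define the \emph{upside entropy} and its truncation by
\[
H(x):=\E_x\Big[\frac{S_1}x\log^+\frac{S_1}x\Big],\qquad
H_0(x):=\E_x\Big[\frac{S_1}x\log^+\frac{S_1\wedge x^2}x\Big].
\]
They differ only through jumps from $x$ to beyond $x^2$. The next result does not require \eqref{eq:mono}.

\begin{theorem}\label{thm:int}
Let $g:[x_a,\infty)\to(0,\infty)$ be nonincreasing.
\begin{enumerate}
\item If $b\le gH_0$ on $[x_a,\infty)$ and $\int^\infty g(y)\frac{\diff y}y<\infty$, then $S$ is a bubble under each $\P_x$ under which it is unbounded.
\item If $b\ge gH$ on $[x_a,\infty)$ and $\int^\infty g(y)\frac{\diff y}y=\infty$, then $S$ is not a bubble under any $\P_x$.
\end{enumerate}
In particular, suppose that near infinity $H/H_0$ is bounded and $b/H$ is within constant factors of a nonincreasing function. Then an unbounded $S$ is a bubble if and only if
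\begin{equation}\label{eq:test}
\int^\infty\frac{b(y)}{yH(y)}\dd y<\infty .
\end{equation}
\end{theorem}

\begin{proof}
By Tonelli's theorem,
\[
\frac{H(z)}{b(z)}=\int_z^\infty\kappa(z,y)\frac{\diff y}y,\qquad
\frac{H_0(z)}{b(z)}=\int_z^{z^2}\kappa(z,y)\frac{\diff y}y .
\]
(a) Let $x\ge x_a^2$ and $\rho(\diff y):=g(\sqrt y)\dd y/y$ on $[x,\infty)$. For $z\ge x$, we have $U\rho(z)\ge g(z)H_0(z)/b(z)\ge1$. So \eqref{eq:key} gives $v(x)\le|\rho|=2\int_{\sqrt x}^\infty g(y)\dd y/y$, which tends to zero.

(b) Let $x\ge x_a$ and $\rho(\diff y):=g(y)\dd y/y$ on $[x,R]$. For $z\ge x$, we have $U\rho(z)\le g(z)H(z)/b(z)\le1$. So \eqref{eq:key} gives $(1-v(x))|\rho|\le1$. Letting $R\to\infty$ shows $v(x)=1$.

Lemma \ref{lem:v} completes both parts. For the last claim, take for $g$ a suitable multiple of the nonincreasing function.
\end{proof}

\begin{corollary}\label{cor:b}
Suppose that $\liminf_{y\to\infty}a(y)>0$ and that $S$ is unbounded under $\P_x$.
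\begin{enumerate}
\item If $b\le g$ near infinity for a nonincreasing $g$ with $\int^\infty g(y)\frac{\diff y}y<\infty$, then $S$ is a bubble.
\item If $b$ is eventually nonincreasing and $\limsup_{y\to\infty}H(y)<\infty$, then $S$ is a bubble if and only if $\int^\infty b(y)\frac{\diff y}y<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $u\wedge1\ge1-e^{-u}$ for $u\ge0$, the martingale property gives
\[
H_0(y)\ge\E_y[(S_1/y-1)^+]=a(y)-b(y),\qquad y\ge e .
\]
In (a), $b$ tends to zero, so $H_0$ is eventually bounded away from zero and Theorem \ref{thm:int}(a) applies. Part (b) follows from (a) and Theorem \ref{thm:int}(b).
\end{proof}

\begin{remark}
Part (a) contains \cite[Corollary 3.14]{HK}, where $g(y)$ is a multiple of $1/y$. It also contains \cite[Theorem 2.5]{HK}, where $g(y)=\hat K(y,(0,(1+\eps)y))$, because then $a\ge a-b\ge\frac{\eps}{1+\eps}(1-g)$. Part (b) contains \cite[Theorem 2.9]{HK}, because two-point kernels satisfy $H\le-\log(1-a)$. So completeness in that theorem can be replaced by a uniform $L\log L$ bound on the returns.
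\end{remark}

When the returns are large, the factor $1/H$ in \eqref{eq:test} matters.

\begin{example}
Consider the model of \cite[Example 2.7]{HK}. Under $\P_x$, the log-return is $\mathcal N(-\sigma^2/2,\sigma^2)$, where $\sigma=\sigma(z)>0$ is an eventually nondecreasing function of $z=\log x$. Then $a\ge1/2$, and under $\Q_x$ the log-return is $\mathcal N(\sigma^2/2,\sigma^2)$. For large $z$, up to constant factors,
\[
b\asymp\sigma^{-1}e^{-\sigma^2/8},\qquad H\asymp\sigma^2,\qquad\text{and}\qquad H_0\ge\tfrac12\min(\sigma^2/2,z).
\]
Put $f:=\sigma^{-3}e^{-\sigma^2/8}$. Then $b/H\ge cf$ and $b/H_0\le c'(f+e^{-z/4})$ for constants $c,c'>0$. By Theorem \ref{thm:int}, $S$ is a bubble if and only if
\[
\int^\infty\sigma(z)^{-3}e^{-\sigma(z)^2/8}\dd z<\infty .
\]
The sufficient condition in \cite{HK} has $\sigma^{-1}$ in place of $\sigma^{-3}$. It fails for $\sigma(z)^2=8\log z$, although this model is a bubble.
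\end{example}

\section{Nonexistence of a universal integral test}\label{sec:limits}

One may hope that a better integrand in \eqref{eq:test} would make the side conditions of Theorem \ref{thm:int} unnecessary. We show that this is impossible, even if the integrand may depend on the whole law $K(y,\cdot)$.

We specify kernels through $\hat K$. Given $b(x)\in(0,1)$ and a measure $\pi(x,\cdot)$ on $(x,\infty)$ of mass $1-b(x)$, set
\begin{equation}\label{eq:build}
a(x):=1-\int\frac xy\,\pi(x,\diff y)>b(x),\qquad
K(x,\diff y):=\frac xy\,\pi(x,\diff y)+a(x)\delta_{xb(x)/a(x)}(\diff y).
\end{equation}
This is a martingale kernel on $(0,\infty)$ with the given functions $a$ and $b$, and $\pi$ is the upward part of $\hat K$.

Let $\mathcal T$ be the class of martingale kernels with the following properties: each $K(x,\cdot)$ is carried by at most three points of $(0,2x]$; Assumption \ref{ass:a} and \eqref{eq:mono} hold with $x_a=2$ and $C=1$; $b$ is nonincreasing on $[2,\infty)$; and $S$ is unbounded under $\P_2$.

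\begin{theorem}\label{thm:no}
There is no pair of a measure $\nu$ on $[2,\infty)$ and a measurable function $\Psi$ with values in $[0,\infty]$ such that, for all $K\in\mathcal T$,
\[
S\text{ is a bubble under }\P_2\iff\int_{[r,\infty)}\Psi\big(x,K(x,\cdot)\big)\,\nu(\diff x)<\infty\text{ for some }r .
\]
\end{theorem}

\begin{proof}
Let all $x<2$ be absorbing. For $n\in\N$, write $N:=2^n$. Divide the \emph{block} $[N,2N)$ into $N$ \emph{segments}, each segment into $N$ \emph{cells}, and each cell into $N^2$ \emph{ticks}. At each stage, use intervals of equal length that are closed on the left and open on the right. Mark every cell as slow or fast.

For $x$ in the block, let $s(x)$ be the right endpoint of its segment. Let $u(x)$ be the right endpoint of its tick if its cell is slow, and the right endpoint of its cell otherwise. Apply \eqref{eq:build} with
\[
b(x):=N^{-3},\qquad\pi(x,\cdot):=N^{-2}\delta_{s(x)}+(1-N^{-2}-N^{-3})\delta_{u(x)} .
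\]
Then
\[
\kappa(x,y)=N\1_{\{x\le y<s(x)\}}+(N^3-N-1)\1_{\{x\le y<u(x)\}} .
\]
Since $s$ is constant on $[x,s(x))$ and $u$ is constant on $[x,u(x))$, condition \eqref{eq:mono} holds with $C=1$. So every marking gives a kernel in $\mathcal T$.

For $j\le N$, we consider two markings of a block. In $A_j$, the slow cells are the $j$-th cells of all segments. In $B_j$, they are all cells of the $j$-th segment.

Suppose every block has a marking of type $A$. Let $\mu$ be the uniform distribution on the slow cells of the $n$-th block. Segments have mass $N^{-1}$ and slow ticks have mass $N^{-3}$, so $U\mu\le2$ $\mu$-a.e. Hence $\capa(2^n)\ge1/2$ for all $n$. By Theorem \ref{thm:cap}, $\capa\equiv\infty$ and $S$ is not a bubble.

Suppose instead that every block has a marking of type $B$. The fast cells and slow segments partition $[2,\infty)$ into intervals $J$. For $x\le y$ in $J$, we have $\kappa(x,y)\ge\kappa_J$, where $\kappa_J=N^3-1$ for a fast cell and $\kappa_J=N$ for a slow segment. By the Cauchy--Schwarz inequality, any probability measure $\mu$ on $[2,\infty)$ satisfies
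\[
\cE(\mu)\ge\frac12\sum_J\kappa_J\,\mu(J)^2\ge\Big(2\sum_J\kappa_J^{-1}\Big)^{-1}.
\]
The $n$-th block contributes at most $3/N$ to the last sum. So $\capa(2)<\infty$, and $S$ is a bubble.

Now suppose $(\nu,\Psi)$ exists, and let $I_n(\cdot)$ denote the integral over the $n$-th block for a given marking. The law $K(x,\cdot)$ depends on the marking only through the cell of $x$. Each cell is slow in exactly one $A_j$ and in exactly one $B_j$. Therefore
\[
\sum_{j\le N}I_n(A_j)=\sum_{j\le N}I_n(B_j),
\]
and there are $i_n,j_n$ with $I_n(A_{i_n})\le I_n(B_{j_n})$. The markings $(B_{j_n})$ give a bubble, so their integral converges at infinity. Then so does the integral for $(A_{i_n})$, which do not give a bubble. This is a contradiction.
\end{proof}

\begin{remark}
(a) Kernels in $\mathcal T$ satisfy $H=H_0$. So the monotonicity condition on $b/H$ cannot be omitted from the last part of Theorem \ref{thm:int}.

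(b) Nor can \eqref{eq:mono} be omitted from Theorem \ref{thm:cap}(b). In \eqref{eq:build}, take $\pi(x,\cdot)=(1-b(x))\delta_{2x}$, where $b(2^n)=2^{-n}$ for $n\in\N$ and $b=1/2$ elsewhere. Then $v(2)=1-\prod_n(1-2^{-n})<1$, so $S$ is a bubble under $\P_2$. But $v(3\cdot2^n)=1$ for all $n$, so $\capa\equiv\infty$ by Theorem \ref{thm:cap}(a).
\end{remark}

\section{Relation to strict local martingales in continuous time}\label{sec:cont}

Let $X$ be a nonnegative c\`adl\`ag local martingale with $\E[X_0]<\infty$, for a filtration satisfying the usual conditions. Put $T_r:=\inf\{t\ge0:X_t\ge r\}$. The first scheme of \cite{HK} takes positive sequences $\mathbf t=(t_n)_{n\in\N}$ and $\mathbf r=(r_n)_{n\in\N}$ increasing to infinity, and sets
\[
\sigma_0:=0,\qquad\sigma_n:=T_{r_n}\wedge t_n,\qquad S^{\mathbf t,\mathbf r}_n:=X_{\sigma_n}.
\]
Since $X^{T_r}\le r\vee X_{T_r}\in L^1$ and $\sigma_n\to\infty$, this is a martingale with limit $X_\infty$. Define the first drawdown of $X$ after time $t$ by
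\[
\theta_t:=\inf\Big\{u>t:X_u<\sup_{t\le s\le u}X_s\Big\}.
\]
It is nondecreasing in $t$. The following result extends \cite[Theorem 4.4]{HK}, where $X$ is continuous, positive and tends to zero. The refining grid in the proof is borrowed from \cite[Proposition A.1]{HK}.

\begin{theorem}\label{thm:cadlag}
We have
\begin{equation}\label{eq:min}
\min_{\mathbf t,\mathbf r}B(S^{\mathbf t,\mathbf r})=\E[X_0]-\lim_{t\to\infty}\E[X_{\theta_t}],
\end{equation}
and the minimum is attained. Thus all $S^{\mathbf t,\mathbf r}$ are bubbles if and only if $\E[X_{\theta_t}]<\E[X_0]$ for some $t$.

Suppose in addition that $X_u\ge cX_{u-}$ for all $u>0$ and a constant $c\in(0,1]$. Then the minimum equals $\E[X_0]-\lim_{t\to\infty}\E[X_t]$. In this case, all $S^{\mathbf t,\mathbf r}$ are bubbles if and only if $X$ is a strict local martingale.
\end{theorem}

\begin{proof}
Let $\theta^j_t$ be the first $u\in t+2^{-j}\N$ with $X_u<X_{u-2^{-j}}$. These stopping times are nonincreasing in $j$ and at least $\theta_t$. If $\theta_t<w$, there are $t\le s<u<w$ with $X_u<X_s$. By right-continuity, we may take $s-t$ and $u-t$ dyadic, and then $\theta_t^j<w$ for large $j$. So $\theta^j_t\downarrow\theta_t$, and $\theta_t$ is a stopping time.

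First, fix $\mathbf t$, $\mathbf r$ and $t$, write $S=S^{\mathbf t,\mathbf r}$, and choose $k$ with $t_k\ge t$. Suppose $n\ge k$ and $S_{n+1}<S_n$. Then $\sigma_n<\sigma_{n+1}\le T_{r_{n+1}}$, so $S_{n+1}<S_n<r_{n+1}$. This forces $\sigma_{n+1}=t_{n+1}\ge t$. With $\sigma_\infty:=\infty$, we conclude that $\sigma_{\tau_{k+1}}\ge t$. The next drawdown then compares two values sampled at or after time $t$, so $\sigma_{\tau_{k+2}}\ge\theta_t$. Optional stopping gives $\E[S_{\tau_{k+2}}]\le\E[X_{\theta_t}]$. This proves ``$\ge$'' in \eqref{eq:min}.

Next, we construct a minimiser. By Fatou's lemma, there is an increasing sequence $(j_n)_{n\in\N}$ with
\[
\E\big[X_{\theta_n^{j_n}}\big]\ge\E[X_{\theta_n}]-1/n .
\]
Let $\mathbf t$ enumerate $\bigcup_{n\in\N}(2^{-j_n}\N\cap[n,n+1))$ in increasing order. Define $k(n)\ge n$ by $t_{k(n)}=n$, and let
\[
\eta_n:=\inf\{t_i:i>k(n),\ X_{t_i}<X_{t_{i-1}}\}.
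\]
The grid contains $n+2^{-j_n}\N_0$, so $\eta_n\le\theta_n^{j_n}$ and $\E[X_{\eta_n}]\ge\E[X_{\theta_n}]-1/n$. As $X_{\eta_n}$ is integrable and $\P[T_r<\infty]\to0$, we can choose $\mathbf r$ with $\E[X_{\eta_n}\1_{\{T_{r_n}<\infty\}}]\le1/n$ for all $n$. On $\{T_{r_n}=\infty\}$, we have $\sigma_i=t_i$ for $i\ge n$, and hence $S_{\tilde\tau_{k(n)}}=X_{\eta_n}$. Therefore
\[
\E[S_{\tilde\tau_{k(n)}}]\ge\E[X_{\theta_n}]-2/n .
\]
By Lemma \ref{lem:size}, this pair $(\mathbf t,\mathbf r)$ attains \eqref{eq:min}.

Finally, assume the jump condition. The path is nondecreasing on $[t,\theta_t)$, so the local martingale $(X_{u\wedge\theta_t})_{u\ge t}$ is dominated by $X_{\theta_t}/c\in L^1$. Hence $\E[X_{\theta_t}]=\E[X_t]$. It remains to recall that the supermartingale $X$ is a martingale exactly when its mean is constant.
\end{proof}

\begin{example}
Some condition on the downward jumps is needed for the last assertion. Let $\xi$ be a standard exponential time and $W$ an independent Brownian motion. Set
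\[
X_t:=e^t\1_{\{t<\xi\}}+\exp\big(W_t-W_{t\wedge\xi}-\tfrac12(t-\xi)^+\big).
\]
Both summands are martingales, so $X$ is a positive true martingale, and it tends to zero. But $\theta_0=\xi$ and $X_{\theta_0}=1<2=X_0$. So all $S^{\mathbf t,\mathbf r}$ are bubbles.
\end{example}

We turn to the Markov scheme of \cite{HK}. From now on, $X$ is a regular diffusion on $(0,\infty)$ in natural scale, with infinite lifetime, speed measure $m$ and generator $\frac{\diff}{\diff m}\frac{\diff}{\diff x}$. For $\diff X_t=\sigma(X_t)\dd W_t$, this means $m(\diff y)=2\sigma^{-2}(y)\dd y$. We now write $T_y$ for the hitting time of $y$. Given $\alpha,\beta>0$, set $\sigma_0:=0$ and
\[
\sigma_{n+1}:=\inf\{t\ge\sigma_n:X_t\ge(1+\beta)X_{\sigma_n}\}\wedge(\sigma_n+\alpha),\qquad S^{\alpha,\beta}_n:=X_{\sigma_n}.
\]

We need some classical facts, cf.\ \cite[Chapter 4]{IM}, \cite[Chapter 5]{DM} and \cite{Kent80}. Fix $\ell>0$. For $r>\ell$, let $0<\lambda_1(r)<\lambda_2(r)<\cdots$ be the Dirichlet eigenvalues of $-\frac{\diff}{\diff m}\frac{\diff}{\diff x}$ on $(\ell,r)$. They decrease in $r$ to limits $\lambda_k\ge0$. With the Green kernel $G_r(x,y)=(x\wedge y-\ell)(r-x\vee y)/(r-\ell)$ on $(\ell,r)^2$,
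\begin{equation}\label{eq:trace}
\sum_k\lambda_k(r)^{-1}=\int G_r(y,y)\,m(\diff y)<\infty,\qquad
\sum_k\lambda_k(r)^{-2}=\iint G_r^2\dd m\dd m .
\end{equation}
The solution of $\frac{\diff}{\diff m}\frac{\diff}{\diff x}\psi=s\psi$ with $\psi(\ell)=0$ and $\psi'(\ell+)=1$ is $\psi(r)=(r-\ell)\prod_k(1+s/\lambda_k(r))$. Consequently, for $\ell<y<r$ and $s\ge0$,
\begin{equation}\label{eq:Kent}
\E_y\big[e^{-sT_r}\,\big|\,T_r<T_\ell\big]=\prod_k\frac{1+s/\lambda_k(y)}{1+s/\lambda_k(r)} .
\end{equation}

By \cite{Kotani}, $X$ is a strict local martingale if and only if $\int^\infty y\,m(\diff y)<\infty$. Letting $r\to\infty$ in \eqref{eq:trace}, we see that this is the same as $\sum_k1/\lambda_k<\infty$, where $1/0:=\infty$. By \cite[Proposition 4.2]{HK}, this condition is sufficient for $S^{\alpha,\beta}$ to be a bubble. The exact condition is as follows.

\begin{theorem}\label{thm:spec}
For all $x,\alpha,\beta>0$, the martingale $S^{\alpha,\beta}$ is a bubble under $\P_x$ if and only if
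\begin{equation}\label{eq:spec}
\sum_{k=1}^\infty\frac{e^{-\alpha\lambda_k}}{\lambda_k}<\infty .
\end{equation}
In particular, the answer does not depend on $x$, $\beta$ or $\ell$.
\end{theorem}

\begin{proof}
The bubble property does not involve $\ell$, and \eqref{eq:spec} does not involve $x$. So it suffices to prove the equivalence for all pairs $\ell<x$.

Let $\Q_x$ be the law of the Doob transform of $X$ by the identity function. It is a diffusion with scale function $-1/y$ that hits every level $r>x$ before its lifetime $\zeta=\lim_{r\to\infty}T_r$. Moreover, $x\Q_x[A]=r\P_x[A\cap\{T_r<\infty\}]$ for $A\in\cF_{T_r}$. For a stopping time $\vartheta$, optional stopping gives $x=r\P_x[T_r<\vartheta]+\E_x[X_\vartheta\1_{\{\vartheta\le T_r\}}]$. Hence
\[
x-\E_x[X_\vartheta]=x\lim_{r\to\infty}\Q_x[T_r<\vartheta].
\]
Taking $\vartheta=\sigma_{\tau_j}$ and letting $j\to\infty$, we obtain
\begin{equation}\label{eq:BQ}
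B(S^{\alpha,\beta})=x\,\Q_x[\text{only finitely many drawdowns are sampled before }\zeta].
\end{equation}

Put $q:=1+\beta$, $x_n:=q^nx$ and $p_n:=\Q_{x_n}[T_{x_{n+1}}>\alpha]$. Under $\Q_x$, the pieces of the path between consecutive times $T_{x_n}$ are independent. Let $A_n$ be the event that after $T_{x_{n+2}}$, the process hits $x_n$ before $x_{n+3}$, and then needs more than time $\alpha$ to return to $x_{n+1}$. The $A_n$ are independent, and the form of the scale function gives
\[
\Q_x[A_n]=cp_n,\qquad c:=\frac{q-1}{q^3-1}.
\]

\emph{Step 1: We have $p_n<1$ for all $n$, and $\sum_np_n<\infty$ is equivalent to \eqref{eq:spec}.}
Conditionally on $\{T_{x_{n+1}}<T_\ell\}$, the measures $\P_{x_n}$ and $\Q_{x_n}$ agree up to time $T_{x_{n+1}}$. Under this conditional law, $(T_y)_{x_n\le y\le x_{n+1}}$ has independent increments by the strong Markov property. Their Laplace transforms are given by \eqref{eq:Kent}, so the process is continuous in probability by continuity of $\psi$. By Frullani's integral, the increment from $y$ to $r$ is infinitely divisible with zero drift and L\'evy measure
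\[
\sum_k\big(e^{-\lambda_k(r)t}-e^{-\lambda_k(y)t}\big)\frac{\diff t}t,\qquad t>0 .
\]
Such a law charges $[0,\alpha]$, which gives $p_n<1$.

By the L\'evy--It\^o decomposition for additive processes \cite[Theorem 19.2]{Sato}, the number of jumps exceeding $\alpha$ is Poisson distributed with mean $d_n:=\Lambda(x_{n+1})-\Lambda(x_n)$, where
\[
\Lambda(r):=\sum_k\int_\alpha^\infty e^{-\lambda_k(r)t}\frac{\diff t}t\le\sum_k\frac1{\alpha\lambda_k(r)}<\infty .
\]
Let $J_n$ be the event that $T_{y+}-T_y>\alpha$ for some $y\in[x_n,x_{n+1})$. Removing the conditioning yields
\[
\big|\Q_x[J_n]-(1-e^{-d_n})\big|\le\Q_{x_n}[T_\ell<T_{x_{n+1}}]\le\ell/x_n ,
\]
and these errors are summable. Clearly $\Q_x[J_n]\le p_n$. On $A_n$, the running maximum stays at a level in $[x_{n+2},x_{n+3})$ for longer than $\alpha$. So $A_n\subset J_{n+2}$ and $cp_n\le\Q_x[J_{n+2}]$. It follows that $\sum_np_n<\infty$ if and only if $\sum_nd_n<\infty$. By monotone convergence, this means
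\[
\sum_k\int_\alpha^\infty e^{-\lambda_kt}\frac{\diff t}t<\infty .
\]
Both this condition and \eqref{eq:spec} force $\lambda_1>0$ and $\lambda_k\to\infty$. They are equivalent because $\int_\alpha^\infty e^{-\lambda t}\dd t/t\sim e^{-\alpha\lambda}/(\alpha\lambda)$ as $\lambda\to\infty$.

\emph{Step 2: If $\sum_np_n<\infty$, there is a bubble.}
With $\Q_x$-probability $\prod_n(1-p_n)>0$, we have $T_{x_{n+1}}-T_{x_n}\le\alpha$ for all $n$. On this event, $\sigma_n=T_{x_n}$ for all $n$, and no drawdown is sampled. So \eqref{eq:BQ} is positive.

\emph{Step 3: If $\sum_np_n=\infty$, there is no bubble.}
Between two sampling times, the path does not exceed $q$ times the last sample. So the last sample taken at or before $T_{x_{n+2}}$ is at least $x_{n+1}$. Sampling times are at most $\alpha$ apart, so on $A_n$ a later sample, taken before $T_{x_{n+3}}$, is less than $x_{n+1}$. Thus on $A_n$, a drawdown is sampled in $(T_{x_{n+2}},T_{x_{n+3}})$. By the second Borel--Cantelli lemma, infinitely many $A_n$ occur $\Q_x$-a.s., and \eqref{eq:BQ} vanishes.
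\end{proof}

We close with an example showing that, unlike the first scheme, the Markov scheme cannot identify strict local martingales, even if all $\alpha$ and $\beta$ are used.

\begin{example}
Let $\diff X_t=X_t\sqrt{\log(e+X_t)}\dd W_t$, so that $m(\diff y)=2\dd y/(y^2\log(e+y))$. Then $\int^\infty y\,m(\diff y)=\infty$, and $X$ is a positive true martingale. With $\ell=1$, \eqref{eq:trace} gives
\[
\sum_k\lambda_k^{-2}\le2\int_1^\infty y^2\,m([y,\infty))\,m(\diff y)\le8\int_1^\infty\frac{\diff y}{y\log^2(e+y)}<\infty .
\]
Since $e^{-\alpha\lambda}\le1/(\alpha\lambda)$, condition \eqref{eq:spec} holds for every $\alpha>0$. Hence $S^{\alpha,\beta}$ is a bubble for all $\alpha,\beta>0$.
\end{example}

\end{document}
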